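\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Adm}{\mathscr{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dHn}{\,{\rm d}\Hn}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\hom}{\mathrm{hom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
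\numberwithin{equation}{section}
\newcommand{\step}[2]{\medskip\textit{Step #1: #2.}}

\title[Homogenisation of gradient damage models]{A direct proof of homogenisation for gradient damage models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $\Gamma$-convergence theorem of Bach, Esposito, Marziani, and Zeppieri for Ambrosio-Tortorelli functionals with periodically oscillating volume and surface terms. Attaching a sign to the damage variable reduces the surface energy to one scalar cell problem, and the three scaling regimes become three limits of that problem. No integral-representation or decoupling theorem is needed. The argument also removes the restriction on the vanishing rates which was imposed in the regime of fine oscillations.
\end{abstract}

\maketitle

{\small
\noindent\textbf{Keywords:} gradient damage, Ambrosio-Tortorelli functional, periodic homogenisation, $\Gamma$-convergence, surface tension.

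\smallskip
\noindent\textbf{MSC 2020:} 49J45, 49Q20, 74Q05.
}

\section{Introduction}

In a gradient damage model the state of a body $A\subset\R^n$ is given by a deformation $u\colon A\to\R^m$ and by a field $v\colon A\to[0,1]$, which vanishes where the material is broken. For a composite of period $\delta_\e$ a typical energy is
\begin{equation}\label{intro:F}
\F_\e(u,v,A)=\int_A(v^2+\eta_\e)f\Big(\frac{x}{\delta_\e},\nabla u\Big)\dx+\int_A\bigg(\frac{(1-v)^2}{\e}+\e h\Big(\frac{x}{\delta_\e},\nabla v\Big)\bigg)\dx .
\end{equation}
Here $\e$ is the width of the damaged zones, $\eta_\e\ll\e$ is a residual stiffness, and $f$ and $h$ are periodic integrands of quadratic growth. Without oscillations, \eqref{intro:F} is the approximation of a brittle fracture energy due to Ambrosio and Tortorelli \cite{AT90,AT92}; see \cite{Foc} for the vectorial, anisotropic case.

Bach, Esposito, Marziani, and Zeppieri proved in \cite[Theorem 3.1]{BEMZ} that $\F_\e$ $\Gamma$-converges to
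\[
\int_Af_\hom(\nabla u)\dx+\int_{S_u\cap A}g^\ell_\hom(\nu_u)\dHn,\qquad \ell=\lim_{\e\to0}\frac{\e}{\delta_\e}.
\]
They computed $g^\ell_\hom$ for $\ell=0$, for $\ell\in(0,+\infty)$, and, if $\eta_\e\simeq\delta_\e\simeq\e^\alpha$ with $\alpha>1$, for $\ell=+\infty$. Their proof uses the localisation method, an integral-representation theorem, and the volume-surface decoupling of \cite{BMZ}, which in turn relies on \cite{CDMSZ}. The surface integrand is then identified with the help of \cite{AB,ABC} and of a different recovery sequence in each regime. A direct proof is available for $n=m=1$ \cite{BEMZ1}; we know of none in higher dimension. Volume terms of linear growth, which do not decouple, are studied in \cite{CFZ}.

In this paper we prove the theorem directly, in every dimension. The starting point is that the second integral in \eqref{intro:F} is the restriction to nonnegative functions of the double-well energy
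\begin{equation}\label{def:E}
\E_{\e,\delta}(\phi,U):=\int_U\bigg(\frac{(1-|\phi|)^2}{\e}+\e h\Big(\frac{x}{\delta},\nabla\phi\Big)\bigg)\dx,\qquad -1\le\phi\le1 .
\end{equation}
Changing the sign of $v$ across a well chosen level set of a component of $u$ turns a pair $(u,v)$ into a single function $\phi$ with almost the same surface energy. Conversely, every $\phi$ gives a pair with $v\nabla u=0$. Both conversions are explicit (Lemma \ref{lem:sign}). The cost of a crack is therefore the minimal energy of a transition from $-1$ to $1$ in a cube. Once the limit of this minimum is known, one blow-up argument and one recovery sequence give the $\Gamma$-convergence for all $\ell$.

It remains to compute that limit. If $\ell=0$, the lower bound is the co-area formula. If $\ell\in(0,+\infty)$, the two conversions identify our cell problem with the one in \cite{BEMZ}. If $\ell=+\infty$, the lower bound comes from testing against a periodic divergence-free field. The error there is of order $\delta_\e/\e$, and $u$ no longer appears, so no relation among $\eta_\e$, $\delta_\e$, and $\e$ is needed beyond $\eta_\e,\delta_\e\ll\e$. In the two extreme regimes the upper bound follows from the same averaging lemma.

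Several ingredients have precedents. Lowering $v$ along a level set of $u$ is the mechanism behind the decoupling in \cite{BMZ}, which follows \cite{Gia}; Lemma \ref{lem:sign} is a signed version of that idea. The blow-up method is due to Fonseca and M\"uller \cite{FM} (see \cite{BMS} for its use in homogenisation), and the volume term is treated by Lipschitz truncation, as in \cite{AF,A94,BDV}. Planar cell problems and their tiling are standard \cite{AB,ABC}. The co-area bound goes back to \cite{Mo} and is also used in \cite{ABC,BEMZ}. Dual cell formulas are classical \cite{JKO}, and periodic divergence-free fields calibrate perimeters in \cite{ChT}. For Modica-Mortola energies, the rate restriction imposed in \cite{ABC} when $\delta_\e\ll\e$ was removed by other methods in \cite{CFG} (oscillating potentials) and in \cite{MW} (quadratic forms and $C^2$ potentials). Those two results are not used here.

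\subsection{Outline of the paper}
Section \ref{sec:setting} lists the assumptions and the classical theorems that we quote, and proves three lemmas on $\E_{\e,\delta}$. The main result is stated in Section \ref{sec:main}. Section \ref{sec:gamma} reduces it to the convergence of the cell problem, which is established in Sections \ref{sec:zero}, \ref{sec:finite}, and \ref{sec:infty} for $\ell=0$, $\ell\in(0,+\infty)$, and $\ell=+\infty$.

\section{Setting and preliminary results}\label{sec:setting}

\subsection{Notation}
Throughout, $m,n\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\A$ is the family of bounded open Lipschitz subsets of $\R^n$, and $|U|$ is the Lebesgue measure of $U$. The space $L^0$ of measurable functions carries the convergence in measure on bounded sets.
\item $Q:=(-\frac12,\frac12)^n$. For $\nu\in\Sph$ we fix an orthogonal matrix $R_\nu$ with $R_\nu e_n=\nu$ and $R_{-\nu}Q=R_\nu Q$. We write $Q_r:=rQ$, $Q^\nu:=R_\nu Q$, and $Q^\nu_r:=rQ^\nu$.
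\item $\kappa$ and $\kappa'$ denote numbers in $(0,\frac18)$. The \emph{belt} of $Q^\nu$ is $N^\nu_\kappa:=\partial Q^\nu\cap\{|x\cdot\nu|\le\kappa\}$. We agree that $\dist(\cdot,\emptyset)=+\infty$.
\item $T(s):=\max\{-1,\min\{s,1\}\}$, $u_\xi(x):=\xi x$, $u^\nu:=e_1\chi_{\{x\cdot\nu\ge0\}}$, and $\phi^\nu(x):=\sgn(x\cdot\nu)$.
\item We fix ${\rm u}\in C^1(\R)$ and ${\rm v}\in C^1(\R;[0,1])$ with ${\rm v}{\rm u}'\equiv0$ and $({\rm u},{\rm v})=(\chi_{(0,+\infty)},1)$ outside $[-1,1]$. We set $\bar u^\nu(x):={\rm u}(x\cdot\nu)e_1$ and $\bar v^\nu(x):={\rm v}(x\cdot\nu)$.
\item $(G)SBV^2$ consists of the functions $u\in(G)SBV$ with $\nabla u\in L^2$ and $\Hn(S_u)<+\infty$. We use freely the basic theory of these spaces and of $BV$ \cite{AFP,DMFT}.
\end{enumerate}
Unless we say otherwise, $C$ depends only on $m$, $n$, ${\rm v}$, and the constants $c_i$ below. Further dependences are indicated by subscripts.

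\subsection{The functionals}
Let $f\colon\R^n\times\R^{m\times n}\to[0,+\infty)$ and $h\colon\R^n\times\R^n\to[0,+\infty)$ be Borel functions, $Q$-periodic in the first variable. We assume that, for some positive constants $c_1,\dots,c_4,L_1,L_2$ and all values of the arguments,
\begin{itemize}
\item[$(f1)$] $c_1|\xi|^2\le f(x,\xi)\le c_2|\xi|^2$;
\item[$(f2)$] $|f(x,\xi)-f(x,\xi')|\le L_1(1+|\xi|+|\xi'|)|\xi-\xi'|$;
\item[$(h1)$] $c_3|w|^2\le h(x,w)\le c_4|w|^2$;
\item[$(h2)$] $|h(x,w)-h(x,w')|\le L_2(1+|w|+|w'|)|w-w'|$;
\item[$(h3)$] $h(x,sw)=s^2h(x,w)$ for $s\in\R$.
\end{itemize}
The parameters $\delta_\e>0$ and $\eta_\e\ge0$ satisfy
\begin{equation}\label{scales}
\delta_\e\to0,\qquad \eta_\e/\e\to0,\qquad \e/\delta_\e\to\ell\in[0,+\infty]\qquad\text{as }\e\to0 .
\end{equation}
For $A\in\A$, the functional $\F_\e(u,v,A)$ is given by \eqref{intro:F} if $u\in W^{1,2}(A;\R^m)$ and $v\in W^{1,2}(A;[0,1])$. It equals $+\infty$ elsewhere in $L^0(\R^n;\R^m)\times L^0(\R^n)$.

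\subsection{Classical results}
Apart from textbook facts, we quote only the following.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:AT} \emph{Domain of the limit} \cite{AT90,AT92,Foc}. Let $\e_k\to0$, and let $(u_k,v_k)\in W^{1,2}(A;\R^m\times[0,1])$ converge in measure to $(u,v)$. If $\int_A(v_k^2|\nabla u_k|^2+(1-v_k)^2/\e_k+\e_k|\nabla v_k|^2)\dx$ is bounded, then $v=1$ a.e.\ in $A$ and $u\in GSBV^2(A;\R^m)$.

\item\label{R:hom} \emph{Homogenisation in Sobolev spaces} (\cite{Br,Mu}; \cite[Theorem 14.5, Proposition 11.7]{BD}). The limit
\begin{equation}\label{fhom}
f_\hom(\xi):=\lim_{r\to+\infty}\frac1{r^n}\inf\bigg\{\int_{Q_r}f(x,\nabla u)\dx\colon u\in W^{1,2}(Q_r;\R^m),\ u=u_\xi\text{ near }\partial Q_r\bigg\}
\end{equation}
exists, is continuous, and satisfies $(f1)$. For $U\in\A$ the functionals $\int_Uf(x/\delta,\nabla u)\dx$ on $W^{1,2}(U;\R^m)$ $\Gamma$-converge in $L^2$ to $\int_Uf_\hom(\nabla u)\dx$ as $\delta\to0$. Recovery sequences can be chosen with the trace of their limit.

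\item\label{R:CT} \emph{Density} \cite[Theorem 3.1]{CT}. Let $B$ be an open ball. Call $u\in SBV^2(B;\R^m)$ \emph{polyhedral} if $S:=B\cap\overline{S_u}$ lies in finitely many hyperplanes, $\Hn(S\setminus S_u)=0$, and $u\in W^{1,\infty}(B\setminus S;\R^m)$. For every bounded $u\in SBV^2(B;\R^m)$ there are polyhedral $u_j$ with $u_j\to u$ in $L^1$, $\nabla u_j\to\nabla u$ in $L^2$, and
\[
\limsup_j\int_{S_{u_j}\cap\overline A}g(\nu_{u_j})\dHn\le\int_{S_u\cap\overline A}g(\nu_u)\dHn
\]
for all open $A\subset\subset B$ and all even continuous $g\colon\Sph\to[0,+\infty)$.

\item\label{R:max} \emph{The maximal function} \cite{AF,BH}. Let $Ma$ be the Hardy-Littlewood maximal function of $a\in L^1(Q^\nu)$, extended by zero. Then $\|Ma\|_{L^2}\le C\|a\|_{L^2}$ and $|\{Ma>1\}|\le C\|a\|_{L^1}$. If $z\in W^{1,1}(Q^\nu;\R^m)$, then $z$ is $C\lambda$-Lipschitz on $Q^\nu\cap\{M|\nabla z|\le\lambda\}$ minus a null set.

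\item\label{R:dual} \emph{Duality} \cite{ET}. Let $h^*(x,p):=\sup_w(p\cdot w-h(x,w))$. Then
\begin{equation}\label{hhom}
h_\hom(w):=\inf_{\psi\in W^{1,2}_{\rm per}(Q)}\int_Qh(x,w+\nabla\psi)\dx=\sup_\sigma\int_Q\big(\sigma\cdot w-h^*(x,\sigma)\big)\dx,
\end{equation}
where $\sigma$ ranges over the $Q$-periodic divergence-free fields in $L^2_\loc(\R^n;\R^n)$. For convex $h$ this is Fenchel duality. In general, the relaxation theorem for scalar functions, which preserves boundary values, shows that the infimum is unchanged when $h$ is replaced by its convex envelope $h^{**}$ in $w$; and $(h^{**})^*=h^*$.
\end{enumerate}

\subsection{Signed phase fields}
The energy \eqref{def:E} obeys the scaling rule
\begin{equation}\label{scaling}
\E_{\rho\e,\rho\delta}(\phi,z+\rho U)=\rho^{n-1}\E_{\e,\delta}\big(\phi(z+\rho\,\cdot),U\big)\qquad\text{for }z\in\rho\delta\Z^n .
\end{equation}
Our cell problem is
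\begin{gather*}
\m_\kappa(\e,\delta,\nu):=\inf\big\{\E_{\e,\delta}(\phi,Q^\nu)\colon\phi\in\Adm^\nu_\kappa\big\},\\
\Adm^\nu_\kappa:=\big\{\phi\in W^{1,2}(Q^\nu;[-1,1])\colon\phi=\phi^\nu\text{ on }\partial Q^\nu\setminus N^\nu_\kappa\big\}.
\end{gather*}
The trace is left free on the belt, so the admissible class does not depend on $\e$ or $\delta$. The first lemma passes from pairs to signed functions and back.

\begin{lemma}\label{lem:sign}
Let $U\subset\R^n$ be open and bounded, and write $\E=\E_{\e,\delta}$.
\begin{enumerate}[label=$(\roman*)$]
\item Let $u\in W^{1,2}(U)$, $v\in W^{1,2}(U;[0,1])$, and $0<\lambda\le\frac14$. For some $t\in(-\frac14,\frac14)$ the function $\phi:=v\,T((u-t)/\lambda)$ satisfies
\[
\E(\phi,U)\le(1+C\lambda)\E(v,U)+C\frac\lambda\e\big|\{|u|<\tfrac12\}\big|+C\frac\e\lambda\int_Uv^2|\nabla u|^2\dx .
\]
\item Let $\phi\in W^{1,2}(U;[-1,1])$, $u:=T(\phi/\kappa)$, and $v:=(|\phi|-\kappa)^+/(1-\kappa)$. Then $v\nabla u=0$ a.e., $(u,v)=(\pm1,1)$ where $\phi=\pm1$, and for every Borel set $K\subset U$
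\[
\E(v,K)\le(1-\kappa)^{-2}\E(\phi,K),\qquad \e\int_K|\nabla u|^2\dx\le C\kappa^{-2}\E(\phi,K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Outside $D_t:=\{|u-t|<\lambda\}$ we have $\phi=\pm v$, so by $(h3)$ the energy densities of $\phi$ and $v$ agree a.e.\ there. In $D_t$ the density of $\phi$ is at most
\[
\frac1\e+2c_4\e|\nabla v|^2+2c_4\frac{\e}{\lambda^2}v^2|\nabla u|^2 .
\]
The mean of $\chi_{D_t}$ over $t\in(-\frac14,\frac14)$ is at most $4\lambda\chi_{\{|u|<1/2\}}$. Hence the inequality holds on average, and so for some $t$.

$(ii)$ We have $v=0$ on $\{|\phi|\le\kappa\}$, while $\nabla u=0$ and $\nabla v=\pm\nabla\phi/(1-\kappa)$ a.e.\ on $\{|\phi|>\kappa\}$. Moreover $1-v\le(1-|\phi|)/(1-\kappa)$ and $|\nabla u|\le|\nabla\phi|/\kappa$ a.e.\ in $U$.
\end{proof}

The second lemma tiles a hyperplane with copies of a competitor. We allow a small tilt, which will give continuity in $\nu$.

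\begin{lemma}\label{lem:tile}
There is $s_0=s_0(n)>0$ with the following property. Let $\nu,\nu'\in\Sph$ and suppose that $s:=\e+\delta+\kappa+|\nu-\nu'|\le s_0$. Let $d(x):=x\cdot\nu'-a$ with $a\in\R$, $\Pi:=\{d=0\}$, and $\rho>0$. Then there is $\phi\in W^{1,2}_\loc(\R^n;[-1,1])$ such that $\phi=\sgn d$ on $\{|d|\ge C\rho\}$ and, for all compact $K$,
\begin{equation}\label{tile}
\E_{\rho\e,\rho\delta}(\phi,K)\le\big(\m_\kappa(\e,\delta,\nu)+Cs\big)\,\Hn\big(\Pi\cap\{\dist(\cdot,K)\le C\rho\}\big).
\end{equation}
In particular,
\begin{equation}\label{subadd}
\m_{\kappa'}(\rho\e,\rho\delta,\nu')\le(1+C\rho)\big(\m_\kappa(\e,\delta,\nu)+Cs\big)\qquad\text{if }C\rho\le\kappa'.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{scaling} it suffices to prove the first assertion for $\rho=1$. Pick $\phi_0\in\Adm^\nu_\kappa$ with energy at most $\m_\kappa(\e,\delta,\nu)+s$. Tile $\R^n$ with translates $P_j$ of the column $Q^\nu_{1+2\sqrt n\delta}+\R\nu$. Let $z_j$ be a point of $\delta\Z^n$ nearest to the point where the axis of $P_j$ meets $\Pi$. The cube $Z_j:=z_j+Q^\nu$ lies in $P_j$, and
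\begin{equation}\label{tilt}
|d(x)-(x-z_j)\cdot\nu|\le|d(z_j)|+|x-z_j||\nu-\nu'|\le\sqrt n\,s\qquad\text{on }\overline{Z_j}.
\end{equation}
Set $\hat\phi:=\phi_0(\cdot-z_j)$ in each $Z_j$ and $\hat\phi:=\sgn d$ elsewhere. By \eqref{tilt}, $\hat\phi$ can jump only on the closed set
\[
N:=\Big(\Pi\setminus\bigcup_jZ_j\Big)\cup\bigcup_j\big(z_j+N^\nu_{\sqrt ns}\big).
\]
We remove these jumps by setting
\[
\phi:=\max\{-\omega,\min\{\hat\phi,\omega\}\},\qquad\omega:=\dist(\cdot,N)/\e .
\]
All traces of $\phi$ on $N$ vanish, so $\phi\in W^{1,2}_\loc(\R^n)$. Clearly $\phi=\sgn d$ on $\{|d|\ge C\}$.

For small $s_0$, \eqref{tilt} shows that $\Pi$ separates the top of $Z_j$ from its bottom. Thus $N\cap\overline{P_j}$ is covered by at most $C$ flat $(n-1)$-dimensional rectangles, each with one side $Cs$ and the others $C$. Since $\e\le s$, we get $|P_j\cap\{\omega<1\}|\le Cs\e$. Where $\phi\ne\hat\phi$ we have $|\phi|=\omega<1$, and the energy density is at most $C/\e$. By the periodicity of $h$,
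\[
\E_{\e,\delta}(\phi,P_j)\le\m_\kappa(\e,\delta,\nu)+Cs .
\]
Now sum over the columns which meet $K\cap\{|d|\le C\}$. For each of them, $\Pi\cap P_j$ has area at least $1$ and lies within distance $C$ of $K$. This proves \eqref{tile}. For \eqref{subadd}, take $a=0$ and $K=\overline{Q^{\nu'}}$.
\end{proof}

The third lemma builds a transition around a level set of a given function. Averaging over the level makes any regularity of that set unnecessary.

\begin{lemma}\label{lem:profile}
Let $\e_k\to0$, $\delta_k>0$, and $w_k\in\Adm^\nu_\kappa$. If $h(\cdot/\delta_k,\nabla w_k)\rightharpoonup H$ weakly in $L^1(Q^\nu)$, then
\[
\limsup_k\m_\kappa(\e_k,\delta_k,\nu)\le\int_{Q^\nu}\sqrt H\dx .
\]
\end{lemma}

\begin{proof}
Fix $L>0$ and a positive function $a\in C^1(\overline{Q^\nu})$. Put $\gamma:=(1-e^{-L})^{-1}$ and $q(s):=\sgn(s)\,T(\gamma(1-e^{-|s|}))$. Then $q(s)=\sgn s$ for $|s|\ge L$, $\int_\R(1-|q|)^2\ds\le1$, and $\int_\R(q')^2\ds\le\gamma^2$. The function
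\[
\phi_{k,t}:=q\Big(\frac{w_k-t}{\e_ka}\Big)
\]
belongs to $\Adm^\nu_\kappa$ when $|t|\le1-\e_kL\max a$. By Fubini's theorem, $(h3)$, and the substitution $t=w_k(x)-\e_ka(x)s$,
\[
\int_\R\E_{\e_k,\delta_k}(\phi_{k,t},Q^\nu)\dt=\int_{Q^\nu}\int_{-L}^L\bigg(a(1-|q(s)|)^2+\frac{q'(s)^2}{a}\,h\Big(\frac x{\delta_k},\nabla w_k-\e_ks\nabla a\Big)\bigg)\ds\dx .
\]
Since $\nabla w_k$ is bounded in $L^2$, the term $\e_ks\nabla a$ is negligible by $(h2)$. Hence
\[
2\limsup_k\m_\kappa(\e_k,\delta_k,\nu)\le\gamma^2\int_{Q^\nu}\Big(a+\frac Ha\Big)\dx .
\]
Let $a$ tend to $\sqrt H+\tau$ in $L^1$ and a.e., with $a\ge\tau>0$. Then let $\tau\to0$ and $L\to+\infty$.
\end{proof}

\section{Statement of the main theorem}\label{sec:main}

For $r>2$, $\nu\in\Sph$, and $\ell\in(0,+\infty)$ define
\begin{align}
p^0(r,\nu)&:=\frac2{r^{n-1}}\inf\int_{S_u\cap Q^\nu_r}\sqrt{h(x,\nu_u)}\dHn,\label{p0}\\
p^\ell(r,\nu)&:=\frac1{r^{n-1}}\inf\int_{Q^\nu_r}\big((1-v)^2+h(\ell x,\nabla v)\big)\dx.\label{pl}
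\end{align}
In \eqref{p0} the infimum is over $u\in BV(Q^\nu_r;\{0,e_1\})$ with $u=u^\nu$ near $\partial Q^\nu_r$. In \eqref{pl} it is over $u\in W^{1,2}(Q^\nu_r;\R^m)$ and $v\in W^{1,2}(Q^\nu_r;[0,1])$ with $v\nabla u=0$ a.e.\ and $(u,v)=(\bar u^\nu,\bar v^\nu)$ near $\partial Q^\nu_r$.

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
Let $f$, $h$, $\delta_\e$, and $\eta_\e$ be as in Section \ref{sec:setting}. If $\ell=0$, suppose also that $h$ is continuous. Then, for every $A\in\A$, the $\Gamma$-limit of $\F_\e(\cdot,\cdot,A)$ in $L^0(\R^n;\R^m)\times L^0(\R^n)$ exists and equals
\begin{equation}\label{limit}
\int_Af_\hom(\nabla u)\dx+\int_{S_u\cap A}g^\ell_\hom(\nu_u)\dHn
\end{equation}
if $u\in GSBV^2(A;\R^m)$ and $v=1$ a.e.\ in $A$, and $+\infty$ otherwise. Here $f_\hom$ is given by \eqref{fhom}, and $g^\ell_\hom$ is the following even continuous function:
\begin{enumerate}[label=$(\roman*)$]
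\item if $\ell=0$, then $g^0_\hom(\nu)=\lim_{r\to+\infty}p^0(r,\nu)$;
\item if $\ell\in(0,+\infty)$, then $g^\ell_\hom(\nu)=\lim_{r\to+\infty}p^\ell(r,\nu)$;
\item if $\ell=+\infty$, then $g^\infty_\hom(\nu)=2\sqrt{h_\hom(\nu)}$, with $h_\hom$ as in \eqref{hhom}.
\end{enumerate}
The existence of the limits in $(i)$ and $(ii)$ is part of the assertion.
\end{theorem}

\begin{remark}[Comparison with the original statement]
This is \cite[Theorem 3.1]{BEMZ} without the hypothesis $\eta_\e\simeq\delta_\e\simeq\e^\alpha$ for $\ell=+\infty$, with $\eta_\e=0$ allowed, and with continuity in place of Lipschitz continuity in $x$ for $\ell=0$. Two apparent misprints in the arXiv version of \cite{BEMZ} need a comment.
\begin{enumerate}
\item The bound $|h(x_1,w)-h(x_2,w)|\le L_3|x_1-x_2|$ is required there for all $w$. By $(h3)$ this forces $h$ to be independent of $x$, so presumably a factor $|w|^2$ is intended. Our assumptions cover both readings.
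\item The infimum defining $h_\hom$ is written there over $W^{1,2}_0(Q)$. If $h$ is independent of $x$, both that infimum and \eqref{hhom} equal $h^{**}$, so Theorem \ref{thm:main} contains the literal statement. For oscillating $h$, periodic test functions are necessary. Indeed, let $n=2$, $w=e_1$, and $h(x,\cdot)=a(x_1)|\cdot|^2$ with $a$ smooth, positive, periodic, and nonconstant. The periodic minimiser is unique up to constants and is a nonconstant function of $x_1$. Hence the minimum over $W^{1,2}_0(Q)$ is strictly larger.
\end{enumerate}
\end{remark}

The regime enters the proof only through the next notion.

\begin{definition}\label{def:tension}
An \emph{$\ell$-sequence} is a sequence of positive pairs $(\e_k,\delta_k)\to(0,0)$ with $\e_k/\delta_k\to\ell$. A function $g\colon\Sph\to[0,+\infty)$ is the \emph{surface tension in the regime $\ell$} if, for every $\nu$ and every $\ell$-sequence,
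\begin{equation}\label{tension}
\sup_\kappa\,\limsup_k\m_\kappa(\e_k,\delta_k,\nu)\le g(\nu)\le\sup_\kappa\,\liminf_k\m_\kappa(\e_k,\delta_k,\nu).
\end{equation}
\end{definition}

Theorem \ref{thm:abstract} shows that a surface tension is the surface integrand of the $\Gamma$-limit. Propositions \ref{prop:zero}, \ref{prop:finite}, and \ref{prop:infty} show that $g^\ell_\hom$ is well defined and is the surface tension. Together they prove Theorem \ref{thm:main}.

\section{A $\Gamma$-convergence result common to all regimes}\label{sec:gamma}

\begin{theorem}\label{thm:abstract}
Assume \eqref{scales}, and let $g$ be the surface tension in the regime $\ell$. Then $g$ is even and continuous, and the $\Gamma$-convergence in Theorem \ref{thm:main} holds with $g$ in place of $g^\ell_\hom$.
\end{theorem}

The map $\phi\mapsto-\phi$ shows that $g$ is even. For continuity, apply \eqref{subadd} along an $\ell$-sequence with $\rho=1/k$. Since $(\e_k/k,\delta_k/k)$ is again an $\ell$-sequence, \eqref{tension} gives $g(\nu')\le g(\nu)+C(\kappa+|\nu-\nu'|)$ whenever $\kappa+|\nu-\nu'|<s_0$. Now let $\kappa\to0$ and exchange $\nu$ and $\nu'$. The rest of this section proves the two $\Gamma$-convergence inequalities.

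\subsection{Lower bounds in a cube}
In the next two lemmas $(\e_k,\delta_k)$ is an $\ell$-sequence, $\E_k:=\E_{\e_k,\delta_k}(\cdot,Q^\nu)$, and $v_k\in W^{1,2}(Q^\nu;[0,1])$.

\begin{lemma}\label{lem:volume}
Let $u_k\in W^{1,2}(Q^\nu;\R^m)$ converge to $u_\xi$ in measure, and let $\E_k(v_k)$ be bounded. Then
\[
\liminf_k\int_{Q^\nu}v_k^2f\Big(\frac x{\delta_k},\nabla u_k\Big)\dx\ge f_\hom(\xi).
\]
\end{lemma}

\begin{proof}
We may assume that the lower limit is a finite limit. In this proof $C$ may depend on $\xi$ and on the energy bounds. Since $v_k\to1$ in $L^2$, there are $t_k\in(0,\frac12)$ with $t_k\to0$ such that $G'_k:=\{|u_k-u_\xi|\le t_k,\ v_k\ge1-t_k\}$ satisfies $|Q^\nu\setminus G'_k|\to0$. Let $\pi_k$ be the projection of $\R^m$ onto $\{|\cdot|\le t_k\}$, and set $z_k:=T(2v_k)\,\pi_k(u_k-u_\xi)$. Then $z_k=u_k-u_\xi$ on $G'_k$, and
\[
|\nabla z_k|\le a_k+b_k,\qquad a_k:=2v_k|\nabla u_k-\xi|,\qquad b_k:=4t_k(1-v_k)|\nabla v_k| .
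\]
Here $a_k$ is bounded in $L^2$, and $\|b_k\|_{L^1}\le Ct_k\E_k(v_k)\to0$.

Fix $\Lambda>1$. By \ref{R:max}, $\int_1^\Lambda\lambda|\{Ma_k>\lambda\}|\,{\rm d}\lambda\le C$. Hence some $\lambda_k\in[1,\Lambda]$ satisfies $\lambda_k^2|\{Ma_k>\lambda_k\}|\le C/\log\Lambda$. For $G_k:=G'_k\cap\{Ma_k\le\lambda_k,\ Mb_k\le1\}$ we obtain
\[
\limsup_k\lambda_k^2|Q^\nu\setminus G_k|\le C/\log\Lambda .
\]
By \ref{R:max} again, $z_k$ is $C\lambda_k$-Lipschitz on $G_k$ minus a null set. Extend it from there and compose with $\pi_k$. This gives a $C\lambda_k$-Lipschitz function $w_k$ on $Q^\nu$ with $|w_k|\le t_k$ and $\xi+\nabla w_k=\nabla u_k$ a.e.\ in $G_k$. Therefore
\[
\int_{Q^\nu}f\Big(\frac x{\delta_k},\xi+\nabla w_k\Big)\dx\le\frac1{(1-t_k)^2}\int_{Q^\nu}v_k^2f\Big(\frac x{\delta_k},\nabla u_k\Big)\dx+C\lambda_k^2|Q^\nu\setminus G_k| .
\]
By \ref{R:hom}, the lower limit of the left-hand side is at least $f_\hom(\xi)$. Let $k\to\infty$ and then $\Lambda\to+\infty$.
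\end{proof}

\begin{lemma}\label{lem:surface}
Let $u_k\in W^{1,2}(Q^\nu;[-1,1])$ converge to $\phi^\nu$ in measure, and let $v_k\nabla u_k\to0$ in $L^2$. Then $\liminf_k\E_k(v_k)\ge g(\nu)$.
\end{lemma}

\begin{proof}
We may assume that $\E_k(v_k)$ has a finite limit. Fix $\kappa$, put $D:=\dist(\cdot,\partial Q^\nu)/\kappa$ and $\zeta:=T((D-1)^+)$, and define
\[
\tilde u_k:=\zeta u_k+(1-\zeta)\,T(x\cdot\nu/\kappa),\qquad\tilde v_k:=\max\{v_k,1-D\}.
\]
Then $(\tilde u_k,\tilde v_k)=(\phi^\nu,1)$ on $\partial Q^\nu\setminus N^\nu_\kappa$. Raising $v_k$ lowers the potential term, so $\E_k(\tilde v_k)\le\E_k(v_k)+c_4\e_k/\kappa^2$.

The set $W:=Q^\nu\cap\{D\le2,\ |x\cdot\nu|\le\kappa\}$ has measure at most $C\kappa^2$, and $\tilde u_k\to\phi^\nu$ in measure outside $W$. Since $\tilde v_k=v_k$ where $\zeta>0$, we also have
\[
\tilde v_k|\nabla\tilde u_k|\le v_k|\nabla u_k|+\kappa^{-1}|u_k-\phi^\nu|+2\kappa^{-1}\chi_W .
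\]
Consequently
\[
\limsup_k\big|\{|\tilde u_k|<\tfrac12\}\big|\le C\kappa^2,\qquad\limsup_k\int_{Q^\nu}\tilde v_k^2|\nabla\tilde u_k|^2\dx\le C .
\]
Apply Lemma \ref{lem:sign}$(i)$ to $(\tilde u_k,\tilde v_k)$ with $\lambda=\e_k/\kappa$. The resulting function lies in $\Adm^\nu_\kappa$, whence
\[
\limsup_k\m_\kappa(\e_k,\delta_k,\nu)\le\lim_k\E_k(v_k)+C\kappa .
\]
As $\m_\kappa$ increases when $\kappa$ decreases, the claim follows from \eqref{tension} by letting $\kappa\to0$.
\end{proof}

\subsection{The liminf inequality}
Let $\e_k\to0$ and $\delta_k:=\delta_{\e_k}$. Let $(u_k,v_k)\to(u,v)$ in measure, and suppose that $\F_{\e_k}(u_k,v_k,A)$ has a finite limit. By \ref{R:AT}, $v=1$ in $A$ and $u\in GSBV^2(A;\R^m)$. Along a subsequence, the energy densities converge weakly$^*$ in $A$ to a finite measure $\mu$. Since Lebesgue measure and the restriction of $\Hn$ to $S_u$ are mutually singular, it is enough to bound the densities of $\mu$ with respect to them from below by $f_\hom(\nabla u)$ and $g(\nu_u)$.

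Fix $x_0\in A$, $\nu\in\Sph$, and small $\rho_j\to0$, and put $\mu_j:=\mu(x_0+\rho_j\overline{Q^\nu})$. Choose $x_k\in\delta_k\Z^n$ with $x_k\to x_0$. For fixed $j$, the upper limit of the energy in $x_k+\rho_jQ^\nu$ is at most $\mu_j$, and $u_k(x_k+\rho_j\,\cdot)\to u(x_0+\rho_j\,\cdot)$ in measure. Set
\[
(U_j,V_j):=(u_k,v_k)(x_k+\rho_j\,\cdot),\qquad(\e'_j,\delta'_j):=(\e_k,\delta_k)/\rho_j,\qquad k=k(j).
\]
If $k(j)$ grows fast enough, then $(\e'_j,\delta'_j)$ is an $\ell$-sequence, $(U_j-u(x_0+\rho_j\,\cdot))/\rho_j\to0$ in measure in $Q^\nu$, and, by periodicity and \eqref{scaling},
\begin{equation}\label{blowup}
\rho_j^n\int_{Q^\nu}V_j^2f\Big(\frac x{\delta'_j},\frac{\nabla U_j}{\rho_j}\Big)\dx+\rho_j^{n-1}\E_{\e'_j,\delta'_j}(V_j,Q^\nu)\le\mu_j+\rho_j^{n+1}.
\end{equation}

For a.e.\ $x_0\in A$, the quotient $\mu_j/\rho_j^n$ tends to the first density, which is finite, and $u$ is approximately differentiable at $x_0$. Thus $(U_j-u(x_0))/\rho_j\to u_\xi$ in measure, with $\xi=\nabla u(x_0)$. By \eqref{blowup} and Lemma \ref{lem:volume}, the density is at least $f_\hom(\nabla u(x_0))$.

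For $\Hn$-a.e.\ $x_0\in S_u\cap A$ and $\nu=\nu_u(x_0)$, the quotient $\mu_j/\rho_j^{n-1}$ tends to the second density, which is finite. Moreover, some truncated component of $u$ has a jump at $x_0$ with normal $\nu$. Hence there is a Lipschitz function $\beta\colon\R^m\to[-1,1]$ with $\beta(U_j)\to\phi^\nu$ in measure. By \eqref{blowup} and $(f1)$, $\int_{Q^\nu}V_j^2|\nabla(\beta\circ U_j)|^2\dx=O(\rho_j)$. By \eqref{blowup} and Lemma \ref{lem:surface}, the density is at least $g(\nu)$.

\subsection{The limsup inequality}
Let $\e_k\to0$, $\delta_k:=\delta_{\e_k}$, $\eta_k:=\eta_{\e_k}$, and $\E_k:=\E_{\e_k,\delta_k}$. Denote by $\F''(u)$ the $\Gamma$-upper limit of $\F_{\e_k}(\cdot,\cdot,A)$ at $(u,1)$. It depends only on the values in $A$, and it is lower semicontinuous for the convergence in measure. Fix a ball $B\supset\supset A$. It suffices to prove
\begin{equation}\label{limsup}
\F''(u)\le\int_Af_\hom(\nabla u)\dx+\int_{S_u\cap\overline A}g(\nu_u)\dHn\qquad\text{for polyhedral $u$ on $B$.}
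\end{equation}
Indeed, by \ref{R:CT} the inequality then holds for all bounded $u\in SBV^2(B;\R^m)$. By local reflection and a partition of unity, every bounded $u\in SBV^2(A;\R^m)$ extends to such a function with $\Hn(S_u\cap\partial A)=0$. Finally, the componentwise truncations of $u\in GSBV^2(A;\R^m)$ converge to $u$ in measure, their gradients converge in $L^2$, and their jump sets lie in $S_u$.

\step{1}{construction}
Let $u$ be polyhedral. Let $\Pi_i=\{d_i=0\}$, $1\le i\le I$, be distinct hyperplanes covering $S_u$, where $d_i$ is affine with gradient $\nu_i\in\Sph$. For $\tau\in\{-1,1\}^I$ the set $B\cap\bigcap_i\{\tau_id_i>0\}$ is convex. On it, $u$ therefore agrees with a bounded Lipschitz function $u_\tau\colon\R^n\to\R^m$.

Fix $\kappa<s_0$ and put $\rho_k:=\sqrt{\e_k+\delta_k}$. Apply Lemma \ref{lem:tile} to $\Pi_i$, with $\nu=\nu'=\nu_i$ and $\rho=\rho_k$, along the $\ell$-sequence $(\e_k,\delta_k)/\rho_k$. Then apply Lemma \ref{lem:sign}$(ii)$. We obtain pairs $(u_{i,k},v_{i,k})$ on $B$, equal to $(\sgn d_i,1)$ on $\{|d_i|\ge C\rho_k\}$, such that
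\begin{gather}
v_{i,k}\nabla u_{i,k}=0,\qquad\eta_k\int_A|\nabla u_{i,k}|^2\dx=O(\eta_k/\e_k)\to0,\label{pair1}\\
\limsup_k\E_k(v_{i,k},K)\le\frac{g(\nu_i)+C\kappa}{(1-\kappa)^2}\,\Hn(\Pi_i\cap K)\quad\text{for compact }K\subset B.\label{pair2}
\end{gather}
The last bound uses the first inequality in \eqref{tension}.

Next let $A'\in\A$ with $A'\subset\subset A\setminus\bigcup_i\Pi_i$. By \ref{R:hom} there are $z_k\in W^{1,2}_0(A';\R^m)$, extended by zero, with $z_k\to0$ in $L^2$ and
\[
\int_{A'}f\Big(\frac x{\delta_k},\nabla u+\nabla z_k\Big)\dx\to\int_{A'}f_\hom(\nabla u)\dx .
\]
With $D:=\dist(\cdot,\overline{S_u}\cap\overline A)/\kappa$ and $\zeta:=T((2-D)^+)$, define in $A$
\[
u_k:=(1-\zeta)u+\zeta\sum_\tau u_\tau\prod_i\frac{1+\tau_iu_{i,k}}2+z_k,\qquad v_k:=\max\Big\{\min_iv_{i,k},\,T\big((D-2)^+\big)\Big\}.
\]
These functions are in $W^{1,2}$, because $\zeta=1$ near $\overline{S_u}\cap\overline A$. Outside the strips $\{|d_i|<C\rho_k\}$ we have $(u_k,v_k)=(u+z_k,1)$. In particular this holds in $A'$ for large $k$, and $(u_k,v_k)\to(u,1)$ in measure.

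\step{2}{energy estimate}
In $A\setminus A'$ we have $|\nabla u_k|\le C_{u,\kappa}(1+\zeta\sum_i|\nabla u_{i,k}|)$. Where $\zeta>0$ we have $v_k=\min_iv_{i,k}$, so $v_k\zeta\nabla u_{i,k}=0$. By \eqref{pair1},
\[
\limsup_k\int_A(v_k^2+\eta_k)f\Big(\frac x{\delta_k},\nabla u_k\Big)\dx\le\int_Af_\hom(\nabla u)\dx+C_{u,\kappa}|A\setminus A'| .
\]
For the surface term, note that $v_k=1$ outside $K_\kappa:=\overline A\cap\{D\le3\}$. At a.e.\ point choose $i$ minimising $v_{i,k}$. Then $v_k\ge v_{i,k}$, and either $\nabla v_k=\nabla v_{i,k}$ or $|\nabla v_k|\le1/\kappa$. Hence
\[
\E_k(v_k,A)\le\sum_i\E_k(v_{i,k},K_\kappa)+c_4|A|\,\e_k/\kappa^2 .
\]
Using \eqref{pair2} and letting $|A\setminus A'|\to0$, we arrive at
\[
\F''(u)\le\int_Af_\hom(\nabla u)\dx+\sum_i\frac{g(\nu_i)+C\kappa}{(1-\kappa)^2}\,\Hn(\Pi_i\cap K_\kappa).
\]
As $\kappa\to0$, the sets $K_\kappa$ decrease to $\overline{S_u}\cap\overline A$, and \eqref{limsup} follows. The proof of Theorem \ref{thm:abstract} is complete.\qed

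\section{Oscillations coarser than the damage length}\label{sec:zero}

\begin{proposition}\label{prop:zero}
Let $h$ be continuous. Then $\lim_{r\to+\infty}p^0(r,\nu)$ exists for every $\nu$ and is the surface tension in the regime $\ell=0$.
\end{proposition}

\begin{proof}
Fix $\nu$ and a $0$-sequence $(\e_k,\delta_k)$. By a change of variables, $R^{n-1}p^0(R/\delta,\nu)$ is the infimum of
\[
\mathscr P_\delta(E,Q^\nu_R):=2\int_{\partial^*E\cap Q^\nu_R}\sqrt{h(x/\delta,\nu_E)}\dHn
\]
over the sets $E$ of locally finite perimeter which agree with $\{x\cdot\nu>0\}$ outside a compact subset of $Q^\nu_R$.

\step{1}{upper bound}
Let $r$ be large, and let $E$ be such a set for $R=1$. The mollifications $w_j$ of $2\chi_E-1$ belong to $\Adm^\nu_{1/r}$ for large $j$. They converge strictly in $BV(Q^\nu)$, since $|D\chi_E|(\partial Q^\nu)=0$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP},
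\[
\int_{Q^\nu}\sqrt{h(rx,\nabla w_j)}\dx\to\mathscr P_{1/r}(E,Q^\nu).
\]
Lemma \ref{lem:profile}, applied with the fixed function $w_j$ and the fixed period $1/r$, thus gives $\limsup_{\e\to0}\m_{1/r}(\e,1/r,\nu)\le p^0(r,\nu)$. Now use \eqref{subadd} with $\rho=r\delta_k$ and $\e=\e_k/\rho\to0$. For every $\kappa$ we get
\begin{equation}\label{zero:up}
\limsup_k\m_\kappa(\e_k,\delta_k,\nu)\le p^0(r,\nu)+C/r .
\end{equation}

\step{2}{lower bound}
Extend $\phi\in\Adm^\nu_\kappa$ by $\phi^\nu$ outside $Q^\nu$, and let $R:=1+\kappa$. Then $|D\phi|(Q^\nu_R\setminus Q^\nu)\le C\kappa$. For a.e.\ $t\in(-1,1)$ the set $\{\phi>t\}$ is a competitor in $Q^\nu_R$. Since $\int_{-1}^1(1-|t|)\dt=1$, the co-area formula and Young's inequality give
\begin{align*}
p^0(R/\delta,\nu)&\le\int_{-1}^1(1-|t|)\,\mathscr P_\delta(\{\phi>t\},Q^\nu_R)\dt\\
&\le2\int_{Q^\nu}(1-|\phi|)\sqrt{h(x/\delta,\nabla\phi)}\dx+C\kappa\le\E_{\e,\delta}(\phi,Q^\nu)+C\kappa .
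\end{align*}
Therefore
\begin{equation}\label{zero:low}
p^0\big((1+\kappa)/\delta_k,\nu\big)\le\m_\kappa(\e_k,\delta_k,\nu)+C\kappa .
\end{equation}

Every sequence $r_k\to+\infty$ has the form $(1+\kappa)/\delta_k$ for some $0$-sequence. Hence \eqref{zero:up} and \eqref{zero:low} yield $\limsup_rp^0(r,\nu)\le\liminf_rp^0(r,\nu)+C\kappa$ for all $\kappa$, and the upper limit is finite. So the limit exists, and the same two inequalities give \eqref{tension}.
\end{proof}

\section{Oscillations comparable to the damage length}\label{sec:finite}

\begin{proposition}\label{prop:finite}
Let $\ell\in(0,+\infty)$. Then $\lim_{r\to+\infty}p^\ell(r,\nu)$ exists for every $\nu$ and is the surface tension in the regime $\ell$.
\end{proposition}

\begin{proof}
Fix $\nu$ and an $\ell$-sequence. Replacing $\e_k$ by $\ell\delta_k$ changes all energies by a factor tending uniformly to $1$, so we may assume $\e_k=\ell\delta_k$. By \eqref{scaling}, $R^{n-1}p^\ell(R/\e,\nu)$ is the infimum of $\E_{\e,\e/\ell}(v,Q^\nu_R)$ over the Sobolev pairs with $v\nabla u=0$ which equal $(\bar u^\nu,\bar v^\nu)(\cdot/\e)$ near $\partial Q^\nu_R$.

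\step{1}{upper bound}
Let $r$ be large, and let $(u,v)$ be such a pair for $R=1$ and $\e=1/r$. Lemma \ref{lem:sign}$(i)$, applied to $(2u\cdot e_1-1,v)$, produces functions in $\Adm^\nu_{1/r}$. Letting $\lambda\to0$ there, we find $\m_{1/r}(1/r,1/(\ell r),\nu)\le p^\ell(r,\nu)$. By \eqref{subadd} with $\rho=r\e_k$, for every $\kappa$,
\begin{equation}\label{fin:up}
\limsup_k\m_\kappa(\e_k,\delta_k,\nu)\le p^\ell(r,\nu)+C_\ell/r .
\end{equation}

\step{2}{lower bound}
Let $\e\le\kappa$ and $\phi\in\Adm^\nu_\kappa$, and let $(u,v)$ be given by Lemma \ref{lem:sign}$(ii)$. Define $(\hat u,\hat v)$ as $(\frac{1+u}2e_1,v)$ in $Q^\nu$ and as $(\bar u^\nu,\bar v^\nu)(\cdot/\e)$ outside. This pair can jump only on the belt $N^\nu_\kappa$. With $D:=\dist(\cdot,N^\nu_\kappa)/\e$, set
\[
\tilde u:=T(D)\,\hat u,\qquad\tilde v:=\min\{\hat v,(D-1)^+\}.
\]
These are Sobolev functions, and $\tilde v\nabla\tilde u=0$ a.e. They differ from $(\hat u,\hat v)$ only in $\{D<2\}$. This set has measure at most $C\kappa\e$ and is compactly contained in $Q^\nu_R$ for $R:=1+5\kappa$. Thus $(\tilde u,\tilde v)$ is a competitor in $Q^\nu_R$. Where $\tilde v\ne\hat v$, the energy density of $\tilde v$ is at most $C/\e$. The energy of $\hat v$ in $Q^\nu_R\setminus Q^\nu$ is at most $C\kappa$. Hence, for large $k$,
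\begin{equation}\label{fin:low}
p^\ell\big((1+5\kappa)/\e_k,\nu\big)\le(1-\kappa)^{-2}\m_\kappa(\e_k,\delta_k,\nu)+C\kappa .
\end{equation}

The sequence $\e_k\to0$ and the number $\kappa$ are arbitrary. As in Proposition \ref{prop:zero}, \eqref{fin:up} and \eqref{fin:low} give first the existence of a finite limit and then \eqref{tension}.
\end{proof}

\section{Oscillations finer than the damage length}\label{sec:infty}

\begin{proposition}\label{prop:infty}
The function $2\sqrt{h_\hom}$ is the surface tension in the regime $\ell=+\infty$.
\end{proposition}

\begin{proof}
Fix $\nu$ and a sequence $(\e_k,\delta_k)\to(0,0)$ with $\delta_k/\e_k\to0$.

\step{1}{upper bound}
Let $\psi$ be smooth and periodic, and put $\bar h:=\int_Qh(x,\nu+\nabla\psi)\dx$. For large $k$ the function
\[
w_k(x):=T\Big(\frac2\kappa\big(x\cdot\nu+\delta_k\psi(x/\delta_k)\big)\Big)
\]
belongs to $\Adm^\nu_\kappa$. By the Riemann-Lebesgue lemma, $h(\cdot/\delta_k,\nabla w_k)\rightharpoonup4\kappa^{-2}\bar h\,\chi_{\{|x\cdot\nu|<\kappa/2\}}$ in $L^1(Q^\nu)$. Lemma \ref{lem:profile} gives $\limsup_k\m_\kappa(\e_k,\delta_k,\nu)\le2\sqrt{\bar h}$. By density and $(h2)$, the infimum of $\bar h$ over $\psi$ is $h_\hom(\nu)$.

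\step{2}{lower bound}
Let $0<\alpha<h_\hom(\nu)$. The function $h^*(x,\cdot)$ is convex and $2$-homogeneous, and $|p|^2/(4c_4)\le h^*(x,p)\le|p|^2/(4c_3)$. So the last integral in \eqref{hhom} is continuous in $\sigma\in L^2(Q;\R^n)$. By mollification there is a smooth, periodic, divergence-free field $\sigma_0$ with
\[
\int_Q\sigma_0\cdot\nu\dx\ge\alpha+\beta\ge2\sqrt{\alpha\beta},\qquad\beta:=\int_Qh^*(x,\sigma_0)\dx>0 .
\]
Set $\sigma:=\sigma_0/\sqrt\beta$ and $b:=h^*(\cdot,\sigma)$. Then $\int_Q\sigma\cdot\nu\dx\ge2\sqrt\alpha$, and $b$ is bounded and periodic with mean $1$.

Let $\phi\in\Adm^\nu_\kappa$, $\Phi(t):=t-t|t|/2$, and $G:=(1-|\phi|)^2\chi_{Q^\nu}$. By the definition of $h^*$ and by homogeneity,
\[
\sigma(x/\delta)\cdot\nabla\Phi(\phi)=(1-|\phi|)\,\sigma(x/\delta)\cdot\nabla\phi\le\e h(x/\delta,\nabla\phi)+\frac1\e\,b(x/\delta)\,G
\]
a.e.\ in $Q^\nu$. We have $|DG|(\R^n)\le2\int_{Q^\nu}(1-|\phi|)|\nabla\phi|\dx+2n\le C(\E_{\e,\delta}(\phi,Q^\nu)+1)$. Since $b-1$ has mean zero, the Poincar\'e inequality in each period cell gives
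\[
\bigg|\int_{\R^n}\big(b(x/\delta)-1\big)G\dx\bigg|\le C_\sigma\delta\,|DG|(\R^n).
\]
It follows that
\begin{equation}\label{calib}
\int_{Q^\nu}\sigma(x/\delta)\cdot\nabla\Phi(\phi)\dx\le\E_{\e,\delta}(\phi,Q^\nu)+C_\sigma\frac\delta\e\big(\E_{\e,\delta}(\phi,Q^\nu)+1\big).
\end{equation}
The functions $\Phi(\phi)$ and $\frac12T(x\cdot\nu/\kappa)$ take values in $[-\frac12,\frac12]$ and have the same trace outside the belt, whose area is at most $C\kappa$. As $\operatorname{div}\sigma=0$, the left-hand side of \eqref{calib} is at least
\[
\frac1{2\kappa}\int_{Q^\nu\cap\{|x\cdot\nu|<\kappa\}}\sigma(x/\delta)\cdot\nu\dx-C_\sigma\kappa .
\]
This quantity does not depend on $\phi$, and it tends to $\int_Q\sigma\cdot\nu\dx-C_\sigma\kappa$ as $\delta\to0$. Since $\delta_k/\e_k\to0$, we conclude that
\[
\liminf_k\m_\kappa(\e_k,\delta_k,\nu)\ge2\sqrt\alpha-C_\sigma\kappa .
\]
Let $\kappa\to0$ and then $\alpha\to h_\hom(\nu)$.
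\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem{A94} L. Ambrosio, On the lower semicontinuity of quasiconvex integrals in $SBV(\Omega,\R^k)$, \emph{Nonlinear Anal.} 23 (1994), 405--425.

\bibitem{AB} L. Ambrosio, A. Braides, Functionals defined on partitions in sets of finite perimeter II, \emph{J. Math. Pures Appl.} 69 (1990), 307--333.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AT90} L. Ambrosio, V. M. Tortorelli, Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence, \emph{Comm. Pure Appl. Math.} 43 (1990), 999--1036.

\bibitem{AT92} L. Ambrosio, V. M. Tortorelli, On the approximation of free discontinuity problems, \emph{Boll. Un. Mat. Ital. B} (7) 6 (1992), 105--123.

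\bibitem{ABC} N. Ansini, A. Braides, V. Chiad\`o Piat, Gradient theory of phase transitions in composite media, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003), 265--296.

\bibitem{BEMZ} A. Bach, T. Esposito, R. Marziani, C. I. Zeppieri, Gradient damage models for heterogeneous materials, \emph{SIAM J. Math. Anal.} 55 (2023), 3567--3601; arXiv:2205.13966.

\bibitem{BEMZ1} A. Bach, T. Esposito, R. Marziani, C. I. Zeppieri, Interaction between oscillations and singular perturbations in a one-dimensional phase-field model, in \emph{Research in Mathematics of Materials Science}, Springer, 2022.

\bibitem{BMZ} A. Bach, R. Marziani, C. I. Zeppieri, $\Gamma$-convergence and stochastic homogenisation of singularly-perturbed elliptic functionals, \emph{Calc. Var. Partial Differential Equations} 62 (2023); arXiv:2102.09872.

\bibitem{BH} B. Bojarski, P. Haj{\l}asz, Pointwise inequalities for Sobolev functions and some applications, \emph{Studia Math.} 106 (1993), 77--92.

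\bibitem{Br} A. Braides, Homogenization of some almost periodic coercive functional, \emph{Rend. Accad. Naz. Sci. XL} 103 (1985), 313--322.

\bibitem{BD} A. Braides, A. Defranceschi, \emph{Homogenization of Multiple Integrals}, Oxford University Press, 1998.

\bibitem{BDV} A. Braides, A. Defranceschi, E. Vitali, Homogenization of free discontinuity problems, \emph{Arch. Rational Mech. Anal.} 135 (1996), 297--356.

\bibitem{BMS} A. Braides, M. Maslennikov, L. Sigalotti, Homogenization by blow-up, \emph{Appl. Anal.} 87 (2008), 1341--1356.

\bibitem{CDMSZ} F. Cagnetti, G. Dal Maso, L. Scardia, C. I. Zeppieri, $\Gamma$-convergence of free-discontinuity problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 1035--1079.

\bibitem{ChT} A. Chambolle, G. Thouroude, Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem, \emph{Netw. Heterog. Media} 4 (2009), 127--152.

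\bibitem{CFZ} F. Colasanto, M. Focardi, C. I. Zeppieri, Homogenisation of phase-field functionals with linear growth, arXiv:2508.20845.

\bibitem{CT} G. Cortesani, R. Toader, A density result in SBV with respect to non-isotropic energies, \emph{Nonlinear Anal.} 38 (1999), 585--604.

\bibitem{CFG} R. Cristoferi, I. Fonseca, L. Ganedi, Homogenization and phase separation with fixed wells -- the supercritical case, preprint, 2023.

\bibitem{DMFT} G. Dal Maso, G. A. Francfort, R. Toader, Quasistatic crack growth in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 165--225.

\bibitem{ET} I. Ekeland, R. Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, 1976, Chapters III, IX, and X.

\bibitem{Foc} M. Focardi, On the variational approximation of free-discontinuity problems in the vectorial case, \emph{Math. Models Methods Appl. Sci.} 11 (2001), 663--684.

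\bibitem{FM} I. Fonseca, S. M\"uller, Relaxation of quasiconvex functionals in $BV(\Omega,\R^p)$ for integrands $f(x,u,\nabla u)$, \emph{Arch. Rational Mech. Anal.} 123 (1993), 1--49.

\bibitem{Gia} A. Giacomini, Ambrosio-Tortorelli approximation of quasi-static evolution of brittle fractures, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 129--172.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Mo} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{MW} P. S. Morfe, C. Wagner, Diffuse interface energies with microscopic heterogeneities I: homogenization, arXiv:2408.14914.

\bibitem{Mu} S. M\"uller, Homogenization of nonconvex integral functionals and cellular elastic materials, \emph{Arch. Rational Mech. Anal.} 99 (1987), 189--212.

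\end{thebibliography}

\end{document}
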